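# Homology CW-posets from spanning trees: a short proof of the Clark–Tchernev theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark and Tchernev proved that the minimal free resolution of every monomial ideal is supported on a homology CW-poset. We give a short, self-contained proof. In a homology CW-poset that is acyclic below its top dimension, a spanning tree together with one more top cell is a homology sphere, and these spheres span the top homology. Minimal syzygies can therefore be chosen to be spheres and coned off. The same argument proves their theorems on toric rings and on incidence posets.

## 1. Introduction

Let $k$ be any field, let $R=k[x_1,\dots,x_m]$ with its $\mathbb Z^m$-grading, and let $\mathfrak m=(x_1,\dots,x_m)$.

Bayer and Sturmfels [BS] introduced free resolutions supported on regular CW-complexes. The minimal resolution of a monomial ideal need not be of this kind (Reiner and Welker [RW]). It need not even be supported on any CW-complex (Velasco [V]). Clark and Tchernev showed that the obstruction disappears for *homology CW-posets*, or *hcw-posets*, in which the elements below any given element form a homology sphere over $k$. Precise definitions are in Section 2.

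**Theorem A** ([CT, Theorem 6.1]). *For every monomial ideal $I\subseteq R$ there is a finite labeled hcw-poset that supports a minimal $\mathbb Z^m$-graded free resolution of $I$.*

**The known proof.** The only earlier proof of Theorem A that I know is the original one. It has three stages.

1. An iterated exchange of basis elements gives the resolution a basis of "minimal support" [CT, Lemma 3.5].
2. The incidence poset of this basis is shown to support the resolution [CT, Lemma 3.3, Theorems 4.6 and 4.10].
3. The incidence poset need not be hcw, so it is repaired. Relations are added to kill unwanted homology, one element and one homological degree at a time. A sequence of minimal choices is used to keep the chain complex unchanged [CT, Lemma 5.3, Theorem 5.6].

**What is new.** The proof in Section 3 uses none of these stages. It builds the poset and the resolution together in one induction, and the poset is hcw at every step. The key point is Lemma 2, whose proof amounts to choosing a basis among the columns of a matrix. Beyond linear algebra and the standard construction of minimal resolutions, the only tool is the exact homology sequence of a pair.

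Sections 4 and 5 derive the other two main theorems of [CT], on toric rings and on incidence posets, from the same lemma. The theorems are due to Clark and Tchernev, and the contribution here is their proofs. No result of [CT] is assumed. As in [CT], the poset depends on choices.

**Sources of ideas.** Higher-dimensional spanning trees and their fundamental cycles are well known; see Kalai [K] and Duval, Klivans and Martin [DKM]. Eagon, Miller and Ordog [EMO] use such trees in Koszul simplicial complexes for a different purpose, to write down the differentials of minimal resolutions. Our induction imitates the classical method of killing homotopy groups by attaching cells, with Lemma 2 in the role of the Hurewicz theorem. The passage from lattice modules to toric rings is from [BS].

## 2. Definitions

This section recalls and unpacks the definitions of [CT, §§1–2]. Posets may be infinite.

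**Spheres and hcw-posets.** The dimension, simplicial chains and homology of a poset $P$ are those of its order complex, with coefficients in $k$. The $i$-faces are the symbols $[a_0,\dots,a_i]$ with $a_0>\dots>a_i$, including the empty face $[\,]$ in degree $-1$. Write $Z_i(P)$ for the $i$-cycles of this augmented chain complex.

An *$n$-sphere* means a poset $S$ of dimension $n$ with $\widetilde H_i(S)=0$ for $i<n$ and $\dim_k Z_n(S)=1$. A nonzero element of $Z_n(S)$ is a *fundamental cycle* of $S$. The empty poset is a $(-1)$-sphere.

Put $d(a)=\dim P_{\le a}$ and $P^n=\{a\in P: d(a)\le n\}$. The poset $P$ is *hcw* if, for every $a$, the number $d(a)$ is finite and $P_{<a}$ is a $(d(a)-1)$-sphere.

**The conic chain complex.** For a simplicial chain $w$ of $P_{<a}$, let $a*w$ be obtained by putting $a$ at the front of each face. Then
$$\partial(a*w)=w-a*\partial w.$$
For $n\ge0$, the faces of $P^n$ outside $P^{n-1}$ are exactly those whose top vertex $a$ has $d(a)=n$. Hence
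$$H_i(P^n,P^{n-1})\cong\bigoplus_{d(a)=n}\widetilde H_{i-1}(P_{<a}).\tag{1}$$

The *conic chain complex* $\mathcal C(P)$ is defined like the cellular chain complex of a CW-complex: $\mathcal C_n(P)=H_n(P^n,P^{n-1})$, with the usual connecting maps. Since $\dim P^n\le n$ and $\dim P^{n-1}<n$, this group is just the space of $n$-chains of $P^n$ with boundary in $P^{n-1}$, and the differential is the simplicial boundary. Explicitly,
$$\mathcal C_n(P)=\bigoplus_{d(a)=n}a*Z_{n-1}(P_{<a}),\qquad \partial(a*z)=z.\tag{2}$$
We always augment $\mathcal C(P)$ by $\mathcal C_{-1}(P)=k\cdot[\,]$. Every $n$-cycle of $P^n$ belongs to $\mathcal C_n(P)$, so
$$\ker\bigl(\partial|_{\mathcal C_n(P)}\bigr)=Z_n(P^n)\qquad(n\ge-1).\tag{3}$$

If $P$ is hcw, we choose a fundamental cycle $z_a$ of each $P_{<a}$ and put $c_a=a*z_a$. The $c_a$ with $d(a)=n$ form a basis of $\mathcal C_n(P)$, and $\partial c_a=z_a$.

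A lower set $X\subseteq P$ satisfies $X_{<a}=P_{<a}$ for all $a\in X$. So $\mathcal C(X)$ is the subcomplex of $\mathcal C(P)$ given by the summands of (2) with $a\in X$, and $X$ is hcw whenever $P$ is.

**Supporting a resolution.** A *labeling* is an order-preserving map $\deg:P\to\mathbb Z^m$. It defines lower sets $P_\alpha=\{a:\deg a\le\alpha\}$. The *homogenization* of the conic chain complex is the complex $F(P)$ of graded $R$-modules given by
$$F_n(P)=\bigoplus_{\alpha\in\mathbb Z^m}\mathcal C_n(P_\alpha)\,x^\alpha\quad(n\ge0),\qquad \partial(c\,x^\alpha)=(\partial c)\,x^\alpha.$$
Identifying $[\,]$ with $1$, the same formula gives an augmentation from $F_0(P)$ to $\Lambda=k[x_1^{\pm1},\dots,x_m^{\pm1}]$. If $P$ is hcw, then $F_n(P)$ is free on the elements $c_ax^{\deg a}$ with $d(a)=n$.

The labeled poset $P$ *supports* a resolution if that resolution is isomorphic to $F(P)$.

## 3. Proof of Theorem A

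The first lemma is the easy part of the usual comparison between cellular and ordinary homology (compare [CT, Proposition 1.14]).

**Lemma 1.** *Let $X$ be an hcw-poset of dimension at most $n$ such that $\mathcal C(X)$ is exact in degrees less than $n$. Then $\widetilde H_i(X)=0$ for $i<n$.*

*Proof.* We use induction on $n$, the case $n=-1$ being vacuous. Put $Y=X^{n-1}$ and let $i<n$. By (1), $H_i(X,Y)=0$, so $\widetilde H_i(Y)\to\widetilde H_i(X)$ is onto. For $i<n-1$ its source is zero by induction. For $i=n-1$ the map is zero, because (3) and exactness give $Z_{n-1}(Y)=\partial\,\mathcal C_n(X)$. ∎

**Lemma 2 (spheres span).** *Let $X$ be as in Lemma 1, with $n\ge0$. Then $Z_n(X)$ is spanned by fundamental cycles of lower sets of $X$ that are $n$-spheres.*

*Proof.* Let $E=\{a\in X:d(a)=n\}$. Choose a "spanning tree", that is, a subset $T\subseteq E$ such that $(z_t)_{t\in T}$ is a basis of $\partial\,\mathcal C_n(X)$. For $e\in E\setminus T$, write $z_e=\sum_{t\in T}\lambda_{et}z_t$ and put
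$$w_e=c_e-\sum_{t\in T}\lambda_{et}c_t,\qquad S_e=X^{n-1}\cup T\cup\{e\}.$$

Each $w_e$ is a cycle. By (3), any $n$-cycle of $X$ is a combination of the $c_a$ with $a\in E$. Subtracting multiples of the $w_e$ leaves a cycle in the span of the $c_t$ with $t\in T$, and such a cycle is zero. So the $w_e$ span $Z_n(X)$.

The set $S_e$ is a lower set of dimension $n$, and the same subtraction shows that $Z_n(S_e)=k\,w_e$. The complex $\mathcal C(S_e)$ agrees with $\mathcal C(X)$ in degrees less than $n$, and $\partial\,\mathcal C_n(S_e)=\partial\,\mathcal C_n(X)$ because $T\subseteq S_e$. So $\mathcal C(S_e)$ is exact in degrees less than $n$. By Lemma 1, $S_e$ is an $n$-sphere with fundamental cycle $w_e$. ∎

*Proof of Theorem A.* We construct the skeleta $P^0\subseteq P^1\subseteq\cdots$ of the required poset. Each $P^n$ will be a finite labeled hcw-poset such that
$$F_n(P^n)\to\cdots\to F_0(P^n)\to I\to0\tag{$*_n$}$$
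is the beginning of a minimal free resolution. This means that the sequence is exact and that the basis of each $F_i$ maps to a minimal system of generators of its image.

Let $P^0$ be the antichain of minimal monomial generators of $I$, labeled by their exponents. Then $(*_0)$ holds.

Suppose $P^n$ has been constructed. By (3), the kernel of the leftmost map in $(*_n)$ is
$$K=\bigoplus_\alpha Z_n(P^n_\alpha)\,x^\alpha .$$
If $P^n_\alpha$ is empty, then $K_\alpha=0$. Otherwise $P^n_\alpha$ meets $P^0$, so $x^\alpha\in I$ and the degree $\alpha$ part of $(*_n)$ is $\mathcal C(P^n_\alpha)$. Thus Lemma 2 applies to $P^n_\alpha$.

It follows that $K$ is spanned by the elements $w\,x^\alpha$, where $w$ is a fundamental cycle of a lower set $S\subseteq P^n_\alpha$ that is an $n$-sphere. Since $K$ is finitely generated, we can select from these elements a minimal generating set
$$w_1x^{\alpha_1},\ \dots,\ w_rx^{\alpha_r},$$
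with corresponding spheres $S_1,\dots,S_r$.

Form $P^{n+1}$ by adjoining new maximal elements $a_1,\dots,a_r$ with
$$P^{n+1}_{<a_j}=S_j,\qquad \deg a_j=\alpha_j,\qquad z_{a_j}=w_j .$$
This is a partial order because each $S_j$ is a lower set. The labeling is order-preserving because $S_j\subseteq P^n_{\alpha_j}$. The poset is hcw, with $d(a_j)=n+1$, because $S_j$ is an $n$-sphere.

Nothing has changed below the old elements, so $F_0,\dots,F_n$ are unchanged. The basis element $c_{a_j}x^{\alpha_j}$ of $F_{n+1}$ maps to $w_jx^{\alpha_j}$. Hence $(*_{n+1})$ holds.

Therefore $P=\bigcup_nP^n$ supports a minimal free resolution of $I$. It is finite by Hilbert's syzygy theorem. ∎

**Remark (why no repair is needed).** The sphere $S_e$ contains the whole tree and the whole lower skeleton, including elements that play no part in $w_e$. The smallest lower set carrying $w_e$ would not work in general.

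For example, let $k$ have characteristic $2$. Attach a disc to a triangulated $\mathbb{RP}^2$ along a simple closed edge path that is not null-homologous, and let $X$ be the face poset. Up to a scalar, the only nonzero $2$-cycle is the sum of the triangles. The smallest lower set carrying it is $\mathbb{RP}^2$, which is not a homology sphere over $k$. But every spanning tree contains the disc, and Lemma 2 returns the homology sphere $S_e=X$. Thus the tree automatically supplies the kind of extra cell that is added by repair in [CT, Example 5.8].

## 4. Toric rings

Let $L\subseteq\mathbb Z^m$ be a subgroup with $L\cap\mathbb N^m=0$, and let $Q$ be the image of $\mathbb N^m$ in $\mathbb Z^m/L$. The semigroup ring $k[Q]$ is a $(\mathbb Z^m/L)$-graded $R$-module. In [CT] the group $\mathbb Z^m/L$ is assumed torsion-free, but we do not need this.

A *toric poset* is a labeled poset $P$ on which $L$ acts by automorphisms with $\deg(\ell a)=\ell+\deg a$. Such an action is necessarily free. Let $A=R[L]$ be the group ring, with basis elements $u^\ell$ of degree $\ell$. The rule
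$$u^\ell\cdot c\,x^\alpha=(\ell c)\,x^{\alpha+\ell}$$
makes $F(P)$ a complex of $\mathbb Z^m$-graded $A$-modules. For a graded $A$-module $N$, put
$$\pi N=N\Big/\sum_{\ell\in L}(u^\ell-1)N.$$
This is a $(\mathbb Z^m/L)$-graded $R$-module. The toric poset $P$ *supports* a resolution if that resolution is isomorphic to $\pi F(P)$.

**Theorem B** ([CT, Theorem 6.6]). *There is a toric hcw-poset that supports a minimal $(\mathbb Z^m/L)$-graded free resolution of $k[Q]$ over $R$.*

*Proof.* Let $M=\sum_{\ell\in L}Rx^\ell\subseteq\Lambda$, with $u^\ell$ acting as multiplication by $x^\ell$. We run the construction of Section 3 for $M$, adjoining orbits instead of single elements.

Start with the antichain $P^0=L$, labeled by the inclusion in $\mathbb Z^m$. Then $F_0=A$, and its basis element maps to the generator $1$ of the $A$-module $M$.

Suppose that $P^n$ is a toric hcw-poset of dimension at most $n$ with finitely many orbits, and that $F_n\to\cdots\to F_0\to M\to0$ is exact. Each $F_i$ is free over $A$, with one basis element for each orbit of elements of dimension $i$. Since $A$ is Noetherian, the kernel $K\subseteq F_n$ is finitely generated over $A$.

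Exactly as before, Lemma 2 shows that $K$ is spanned by elements $w\,x^\alpha$ coming from $n$-spheres that are lower sets of $P^n_\alpha$. Select from them a finite irredundant set of $A$-generators $w_jx^{\alpha_j}$, with spheres $S_j$. For each $j$ and each $\ell\in L$, adjoin a maximal element $a_{j,\ell}$ with
$$P^{n+1}_{<a_{j,\ell}}=\ell S_j,\qquad \deg a_{j,\ell}=\alpha_j+\ell,\qquad z_{a_{j,\ell}}=\ell w_j .$$
Let $L$ act on the new elements by translating the second index. Then $P^{n+1}$ is a toric hcw-poset with finitely many orbits, and $F_{n+1}$ maps onto $K$. So for $P=\bigcup_n P^n$, the complex $F(P)$ is an $A$-free resolution of $M$.

Next we check minimality. A homogeneous element of $A$ outside $\mathfrak mA$ has some degree $\ell\in L$. Since $L\cap\mathbb N^m=0$, we have $A_\ell=k\,u^\ell$, so that element is a unit. Every homogeneous relation among irredundant generators therefore has its coefficients in $\mathfrak mA$. Thus $\partial F_{n+1}\subseteq\mathfrak mF_n$ for all $n\ge0$.

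Finally we apply $\pi$, following [BS]. For any graded $A$-module $N$, multiplication by $u^\ell$ maps $N_\alpha$ isomorphically onto $N_{\alpha+\ell}$. So the natural map $N_\alpha\to(\pi N)_{\alpha+L}$ is an isomorphism. It follows that $\pi$ is exact, and that sending $x^\alpha$ to the basis element $\alpha+L$ of $k[Q]$ induces $\pi M\cong k[Q]$. Also $\pi A=R$. Hence $\pi F(P)$ is a graded $R$-free resolution of $k[Q]$ whose matrices have entries in $\mathfrak m$. ∎

## 5. Prescribed bases and incidence posets

The proof in [CT] gives more than existence: it produces an hcw-poset on any prescribed basis of minimal support. We now recover this refinement, together with the remaining main theorem of [CT].

Let $M$ be a *monomial module*, that is, a graded $R$-submodule of $\Lambda$. Let $G$ be a minimal graded free resolution of $M$, with differentials $g_n:G_n\to G_{n-1}$, augmentation $g_0:G_0\to M$, and homogeneous basis $B=\bigsqcup_n B_n$. The *support* of an element of $G_n$ is the set of basis elements that occur in it.

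The basis $B$ has *minimal support* if, for all $n\ge0$ and $b\in B_{n+1}$, no nonzero element of $\ker g_n$ has support properly contained in that of $g_{n+1}(b)$. The *incidence poset* $J$ is the order on $B$ generated by the relations $a<b$ for $a\in\operatorname{supp}g_{n+1}(b)$.

**Theorem C** (compare [CT, Theorems 4.10 and 5.6]). *Suppose $B$ has minimal support. Then there is an hcw-poset $P$ on the set $B$ whose order contains that of $J$, with $\mathcal C(P)=\mathcal C(J)$. Both posets, labeled by the degrees of the basis elements, support $G$.*

*Proof.* **Step 1: a cycle of minimal support is the fundamental cycle of a sphere.** In the setting of Lemma 2, let $w\ne0$ be an $n$-cycle whose support, relative to the basis $(c_a)$, is minimal among nonzero $n$-cycles. Pick $e\in\operatorname{supp}w$.

By minimality, the $z_a$ with $a\in\operatorname{supp}w\setminus\{e\}$ are linearly independent. So we may choose the tree $T$ to contain these elements $a$. Since $z_e$ lies in the span of these $z_a$, we have $e\notin T$. Then $w$ is a nonzero $n$-cycle of the sphere $S_e$.

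**Step 2: the hcw-poset.** We construct $P^n$ on $B_0\sqcup\dots\sqcup B_n$ so that $b\mapsto c_bx^{\deg b}$ identifies $G_n\to\cdots\to G_0\to M$ with the augmented complex $F(P^n)$. Note that $g_n(b)\neq0$ for every $b\in B_n$, because $\ker g_n=\operatorname{im}g_{n+1}\subseteq\mathfrak mG_n$.

Let $P^0$ be the antichain $B_0$. For $b\in B_0$, write $g_0(b)=\lambda_bx^{\deg b}$ with $\lambda_b\in k^\times$, and take $z_b=\lambda_b[\,]$.

Given $P^n$, let $b\in B_{n+1}$ have degree $\alpha$. Then $g_{n+1}(b)=w\,x^\alpha$ for a nonzero $w\in Z_n(P^n_\alpha)$. This cycle has minimal support, since a nonzero cycle $w'$ of smaller support would give an element $w'x^\alpha\in\ker g_n$ of smaller support.

As in Section 3, $P^n_\alpha$ satisfies the hypothesis of Lemma 2. By Step 1, $w$ is a fundamental cycle of a lower set $S\subseteq P^n_\alpha$ that is an $n$-sphere. Adjoin $b$ with $P^{n+1}_{<b}=S$ and $z_b=w$. Doing this for every $b\in B_{n+1}$ completes the induction. The union $P$ is a labeled hcw-poset with $F(P)\cong G$.

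**Step 3: the incidence poset.** For $b\in B_n$ with $n\ge1$, the cycle $z_b$ is a combination, with nonzero coefficients, of the $c_a$ with $a\in\operatorname{supp}g_n(b)$. Each such $a$ is the top vertex of a face occurring in $z_b$, so $a<b$ in $P$. Thus the order of $J$ is contained in that of $P$. In particular $\deg$ is a labeling of $J$.

The same expression shows, by induction on $n$, that $z_b$ is a simplicial chain of $J_{<b}$, and hence that $c_b=b*z_b$ is one of $J_{\le b}$. Therefore, for every $n\ge0$ and $b\in B_n$,
$$0\ne k\,z_b\subseteq Z_{n-1}(J_{<b})\subseteq Z_{n-1}(P_{<b})=k\,z_b .$$
This gives $n\le d_J(b)\le d_P(b)=n$. By (2), the complexes $\mathcal C(J)$ and $\mathcal C(P)$ agree summand by summand. Hence $F(J)=F(P)\cong G$. ∎

## References

[BS] D. Bayer and B. Sturmfels, *Cellular resolutions of monomial modules*, J. Reine Angew. Math. **502** (1998), 123–140.

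[CT] T. B. P. Clark and A. B. Tchernev, *Minimal free resolutions of monomial ideals and of toric rings are supported on posets*, Trans. Amer. Math. Soc. **371** (2019), 3995–4027. Statement numbers refer to arXiv:1510.01962.

[DKM] A. M. Duval, C. J. Klivans and J. L. Martin, *Cuts and flows of cell complexes*, J. Algebraic Combin. **41** (2015), 969–999; arXiv:1206.6157.

[EMO] J. Eagon, E. Miller and E. Ordog, *Minimal resolutions of monomial ideals*, arXiv:1906.08837.

[K] G. Kalai, *Enumeration of $\mathbb Q$-acyclic simplicial complexes*, Israel J. Math. **45** (1983), 337–351.

[RW] V. Reiner and V. Welker, *Linear syzygies of Stanley–Reisner ideals*, Math. Scand. **89** (2001), 117–132.

[V] M. Velasco, *Minimal free resolutions that are not supported by a CW-complex*, J. Algebra **319** (2008), 102–114.
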